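# A local proof of the monodromy conjectures for log generic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budur and van der Veer proved the monodromy conjecture for log generic polynomials, and the strong monodromy conjecture under a non-resonance hypothesis. We deduce both theorems, for tuples and for products, from one period in one coordinate chart. The period is nonzero because its leading term is a beta integral. The proof needs no non-resonance hypothesis, and it works for every power $k\ge 2$ of a very ample line bundle.

## 1. Introduction

### 1.1. The conjectures

Let $F=(F_1,\dots,F_r)$ be a tuple of nonzero polynomials on $\mathbb C^n$. Put $D=\{F_1\cdots F_r=0\}$ and $U=\mathbb C^n\setminus D$. Write $F^s=\prod F_i^{s_i}$, $\mathbf 1=(1,\dots,1)$ and $dx=dx_1\wedge\dots\wedge dx_n$. Let $\mathcal D$ be the ring of polynomial differential operators on $\mathbb C^n$.

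The *Bernstein–Sato ideal* is
$$B_F=\{b\in\mathbb C[s]\ :\ b(s)F^s\in\mathcal D[s]F^{s+\mathbf 1}\},$$
and $Z(B_F)\subset\mathbb C^r$ is its zero locus.

For $\lambda\in(\mathbb C^*)^r$, let $\mathcal L_\lambda$ be the pullback under $F:U\to(\mathbb C^*)^r$ of the rank one local system with monodromy $\lambda$. For $x\in D$, let $U_x$ be the intersection of $U$ with a small ball around $x$. The *monodromy support* is
$$\mathcal S_F=\{\lambda\ :\ H^*(U_x,\mathcal L_\lambda)\ne0\text{ for some }x\in D\}.$$

Let $\mu:Y\to\mathbb C^n$ be a log resolution of $D$. Each irreducible component $W$ of $\mu^{-1}(D)$ defines a *candidate hyperplane*
$$\Lambda_W=\{a_1s_1+\dots+a_rs_r+\nu=0\},\qquad a_i=\operatorname{ord}_WF_i,\quad \nu=1+\operatorname{ord}_W(\mu^*dx).$$
By its defining formula, the topological zeta function $Z_F^{\rm top}$ has its polar locus $\mathcal P$ inside $\bigcup_W\Lambda_W$. We need nothing else about this function.

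Put $\operatorname{Exp}(\alpha)=(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_r})$. The *monodromy conjecture* says that $\operatorname{Exp}(\mathcal P)\subset\mathcal S_F$. The *strong monodromy conjecture* says that $\mathcal P\subset Z(B_F)$.

**Setup.** Fix a nonzero polynomial $f$ and a birational morphism $\bar Y\to\mathbb P^n$ with $\bar Y$ smooth and projective. Let $\mu:Y\to\mathbb C^n$ be its restriction over $\mathbb C^n$. Assume that the union $E$ of $\mu^{-1}(f=0)$ and the exceptional locus of $\mu$ is a simple normal crossings divisor. This includes the setup of [BV].

A *general polynomial of a line bundle* on $\bar Y$ is a reduced equation $g$ of $\mu(H\cap Y)$, where $H$ is a general member of the complete linear system. "General" always means "in a dense Zariski open subset".

### 1.2. Previous results

**Theorem** (Budur–van der Veer [BV, Theorems 1.7 and 1.8]). *Let $f=f_1\cdots f_p$, let $L$ be ample on $\bar Y$, and let $g$ be a general polynomial of $L^k$ with $k\gg0$.*

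*(a) The monodromy conjecture holds for $(f_1,\dots,f_p,g)$ and for $fg$.*

*(b) If $L$ satisfies a non-resonance condition, the strong monodromy conjecture holds for both.*

Their proofs of the two parts are separate. Part (a) uses asymptotics of Chern–Schwartz–MacPherson classes, Sabbah's formula for monodromy zeta functions, and a theorem recovering $\mathcal S_F$ from these functions. Part (b) follows Loeser [Lo]. It uses Deligne extensions, the Esnault–Viehweg non-vanishing theorem, a cyclic cover and a criterion of Malgrange and Hamm. The passage to tuples then uses theorems of Gyoja and Budur on generalized Bernstein–Sato ideals.

Recently Budur, Shi and Zuo [BSZ, Theorem 1.3] proved that, for a single function, every boundary divisor of the log canonical modification gives a root of the $b$-function. For $k\gg0$ the log canonical modification of $\{fg=0\}$ is $Y$. Their theorem therefore implies (b) for the product $fg$ without non-resonance. Its proof uses logarithmic Akizuki–Nakano vanishing, logarithmic Verdier duality, regularized archimedean integrals and transverse slices.

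Tan [T, Theorem C] showed, for tuples, that a nonzero twisted residue class gives a point of $Z(B_F)$. To apply that criterion one must still prove that the class is nonzero.

### 1.3. The result

**Theorem 1.** *Let $A$ be a very ample line bundle and $C$ a globally generated line bundle on $\bar Y$. Let $f=f_1\cdots f_r$, with constant factors allowed. Let $g$ be a general polynomial of $A^2\otimes C$, and put*
$$F=(f_1,\dots,f_{r-1},\,f_rg).$$
*Then $\mu$ is a log resolution of $D=\{fg=0\}$, and every component $W$ of $\mu^{-1}(D)$ satisfies*
$$\Lambda_W\subset Z(B_F)\qquad\text{and}\qquad \operatorname{Exp}(\Lambda_W)\subset\mathcal S_F .$$

**Corollary 2.** *Let $f=f_1\cdots f_p$, let $L$ be any ample line bundle on $\bar Y$, and let $g$ be a general polynomial of $L^k$. For all $k\gg0$, both conjectures hold for $(f_1,\dots,f_p,g)$ and for $fg$. If $L$ is very ample, they hold for all $k\ge2$.*

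*Proof.* Choose $j$ such that $A=L^j$ is very ample. Then $C=L^{k-2j}$ is globally generated for $k\gg0$, and for all $k\ge2$ if $j=1$. For the tuple, apply Theorem 1 with $r=p+1$ and $f_r=1$. For the product, apply it with $r=1$. ∎

Corollary 2 contains the theorem of Budur and van der Veer in full.

**What is new.** The main contribution is the proof. In [BV] and [BSZ], a residue class on $W$ is shown to be nonzero by global Hodge theory. We instead move $H$ until $H\cap W$ is about to acquire a node at a general point of $W$. Near that point there is an explicit cycle with nonzero period. The cycle stays away from the other components of $E$, so resonance plays no role. The dimension of $\mu(W)$ plays no role either. The same period proves both conjectures, for any number of functions.

To our knowledge the bound $k\ge2$ is also new. In [BV, §6] bounds are given only for $n=2$, and a bound independent of $L$ for $n\ge3$ is left open. We also remove non-resonance for tuples, although for $k\gg0$ this should be obtainable by combining [BSZ] with the specialization argument of [BV].

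**Sources of the ideas.** Detecting roots of $b$-functions by periods goes back to Malgrange [Ma] and Loeser [Lo]. Integration by parts over a tube is used for tuples in [T]. Our cycle is a tube over Whitney's immersed sphere, and periods near a node are classical in Picard–Lefschetz theory [Le]. The generic behaviour of Bernstein–Sato polynomials in families was studied in [Ley, Ba]; we prove the statement that we need.

### 1.4. Standard facts

Besides the theorems of Bertini, Cauchy, Stokes and de Rham, we use three general facts.

**(F1) Generic freeness.** Let $R$ be a finitely generated $\mathbb C$-domain and $M$ a finitely generated module over $R\otimes\mathcal D$ or $R\otimes\mathcal D[s]$. Then $M[1/\delta]$ is free over $R[1/\delta]$ for some nonzero $\delta\in R$. This is Grothendieck's lemma [E, Theorem 14.4], applied to the graded module of a good filtration.

**(F2) Generic topological triviality** [V]. Let $V$ be an affine space and $Z\subset\mathbb C^n\times V$ a closed algebraic subset. Over a dense Zariski open subset of $V$, the pair $(\mathbb C^n\times V,Z)$ is a topologically locally trivial family.

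**(F3)** The set $\mathcal S_F$ is Zariski closed. Indeed, it suffices to test one point $x$ in each stratum of a Whitney stratification of $D$. Each $U_x$ has the homotopy type of a finite complex. So its twisted cohomology is computed by a finite complex of matrices of Laurent polynomials in $\lambda$, and exactness is an open condition.

## 2. A beta integral

Let $m\ge1$. On $\mathbb C^m$ put $Q(z)=1-z_1^2-\dots-z_m^2$ and $dz=dz_1\wedge\dots\wedge dz_m$. The *Whitney sphere* is the map
$$\gamma:S^m=\{(\xi,v)\in\mathbb R^m\times\mathbb R:|\xi|^2+v^2=1\}\longrightarrow\mathbb C^m,\qquad \gamma(\xi,v)=2(1+iv)\,\xi .$$
We have
$$Q\circ\gamma=1-\zeta(v)^2,\qquad\text{where }\ \zeta(v)=2(1+iv)\sqrt{1-v^2}.$$
As $v$ runs from $-1$ to $1$, the point $\zeta(v)$ traces a loop based at $0$ in the closed right half-plane. This loop meets the real axis only at $0$ and $2$, and it winds once counterclockwise around $1$.

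Thus $Q\circ\gamma$ is a polynomial in $v$ with no zero on $[-1,1]$. It has a smooth logarithm on $S^m$, which we normalize to vanish at $v=-1$. This defines $Q^t$ on $S^m$ for all $t\in\mathbb C$. Here and below, branches and integrals are taken on the parametrizing manifold, not on its image.

**Lemma 3.** *The integral $I(t)=\int_\gamma Q^t\,dz$ is nonzero for $-1-\frac m2<t<0$.*

*Proof.* Away from the poles of the sphere, write $\gamma=\zeta(v)\theta$ with $\theta\in S^{m-1}$. Then $\gamma^*dz=\zeta^{m-1}d\zeta\wedge\operatorname{vol}_{S^{m-1}}$. For $t>0$ we may contract the loop $\zeta$ onto the segment $[0,1]$. This gives
$$I(t)=\pm\operatorname{vol}(S^{m-1})\,(1-e^{2\pi it})\int_0^1y^{m-1}(1-y^2)^t\,dy=\pm\,\pi^{m/2}\,\frac{(1-e^{2\pi it})\,\Gamma(t+1)}{\Gamma(t+1+\frac m2)},$$
where $\operatorname{vol}(S^0)=2$ and the sign depends only on the orientation.

The first and last expressions are entire in $t$, so they agree everywhere. The numerator has no zero for $t<0$, since at each negative integer a simple zero cancels a simple pole. The denominator is finite for $t>-1-\frac m2$. ∎

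## 3. The period attached to an exceptional divisor

We first turn sections into polynomials. The map $\mu$ is an isomorphism over an open set $X_0\subset\mathbb C^n$ whose complement has codimension at least $2$. On $X_0$ every line bundle is trivial and every regular function is a polynomial. Trivialize $A$ and $C$ over $X_0$. Each global section $\sigma$ of $A$, $C$ or $A^2\otimes C$ then becomes a polynomial $g_\sigma$. This assignment is linear and respects products and ratios. We regard polynomials also as functions on $Y$.

Put
$$V=H^0(\bar Y,A^2\otimes C),\qquad F_h=(f_1,\dots,f_{r-1},f_rg_h)\quad\text{for }h\in V.$$
For general $h$, Bertini's theorem shows that $E+\operatorname{div}(h)|_Y$ is a reduced simple normal crossings divisor. So $g_h$ is the polynomial $g$ of Theorem 1, up to an irrelevant scalar, and $\mu$ is a log resolution of $\{fg_h=0\}$. Step 1 below shows in addition that $g_h$ vanishes on every exceptional divisor.

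Fix an exceptional prime divisor $W\subset Y$, so that $n\ge2$. Since $g_h/g_{h'}=h/h'$, the orders $a_i$ of the entries of $F_h$ along $W$ are the same for all $h$ with $h|_W\ne0$. Let $\Lambda=\Lambda_W$ be the corresponding hyperplane.

**Proposition 4.** *There is a nonempty subset $\Omega\subset (V\setminus\{0\})\times\Lambda$, open in the Euclidean topology, such that for all $(h,\alpha)\in\Omega$:*

*(i) $F_h^{\alpha}\notin\mathcal D\,F_h^{\alpha+\mathbf 1}$ in the $\mathcal D$-module $\mathbb C[x,1/(fg_h)]\,F_h^\alpha$;*

*(ii) $\operatorname{Exp}(-\alpha)\in\mathcal S_{F_h}$.*

*Proof.* **Step 1: coordinates.** Put $m=n-1$. Choose a point $y\in W$ on no other component of $E$. Choose sections $c$ of $C$ and $\sigma_0$ of $A$ that do not vanish at $y$. Since $A$ is very ample, it has sections $\sigma_1,\dots,\sigma_m$ such that the functions $z_j=\sigma_j/\sigma_0$ restrict to local coordinates on $W$ centred at $y$.

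Let $w$ be a local equation of $W$. Then $(w,z)$ are coordinates on a polydisc $\Delta\subset Y$ centred at $y$. Take $\Delta$ so small that $\Delta\cap E=\{w=0\}$ and $c\sigma_0$ has no zero on $\Delta$. Put $q_h=h/(c\sigma_0^2)$, which is holomorphic on $\Delta$. Then
$$\mu^*dx=u_0\,w^{\nu-1}dw\wedge dz,\qquad f_i=u_i\,w^{a_i}\ \ (i<r),\qquad f_rg_h=u_r\,w^{a_r}q_h. \tag{1}$$
Here $u_0,\dots,u_r$ are nowhere vanishing holomorphic functions on $\Delta$, independent of $h$. Fix a logarithm of each.

We claim that $a_r>0$ and that
$$\tau:=-\nu/a_r\quad\text{satisfies}\quad -n/2\le\tau<0. \tag{2}$$
Write $g_j=g_{\sigma_j}$ and $\beta=\operatorname{ord}_Wg_0$, so that $g_j=g_0z_j$ for $j\ge1$. If $\beta=0$, the dominant rational map $z:W\dashrightarrow\mathbb C^m$ would factor through $\mu(W)$, which has dimension less than $m$. Hence $\beta>0$. The form
$$dg_0\wedge\dots\wedge dg_m=g_0^m\,dg_0\wedge dz$$
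therefore has order exactly $n\beta-1$ along $W$. It is a polynomial multiple of $dx$, so $\nu\le n\beta$. Finally, $a_r\ge\operatorname{ord}_W(g_cg_0^2)\ge2\beta$. This proves (2).

Since $n/2<1+m/2$, Lemma 3 gives $I(\tau)\ne0$.

**Step 2: a nonzero period.** For small $\varepsilon>0$ put
$$h_\varepsilon=c\,\bigl(\sigma_0^2-\varepsilon^{-2}(\sigma_1^2+\dots+\sigma_m^2)\bigr)\in V,\qquad\text{so that}\quad q_{h_\varepsilon}=Q(z/\varepsilon).$$
Fix a small $\rho_0>0$ and consider the map
$$\{|w|\le\rho_0\}\times S^m\longrightarrow\Delta,\qquad (w,e)\longmapsto(w,\varepsilon\gamma(e)).$$
For $0<\rho<\rho_0$, let $T_\rho$ be its restriction to the closed $n$-manifold $\{|w|=\rho\}\times S^m$.

By Section 2, $q_{h_\varepsilon}$ has a logarithm on the compact set $\{|w|\le\rho_0\}\times S^m$. For $h$ near $h_\varepsilon$ we have $|q_h/q_{h_\varepsilon}-1|<1$ on this set. So $q_h$ also has a smooth logarithm there, holomorphic in $w$ and continuous in $h$. In particular, $\mu\circ T_\rho$ avoids $\{fg_h=0\}$.

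For $\alpha\in\Lambda$ we have $\sum a_i\alpha_i=-\nu$. By (1), $F_h^\alpha$ has the single-valued branch $w^{-\nu}u_1^{\alpha_1}\cdots u_r^{\alpha_r}q_h^{\alpha_r}$ on $T_\rho$, and
$$F_h^\alpha\,dx=u_0\,u_1^{\alpha_1}\cdots u_r^{\alpha_r}\,q_h^{\alpha_r}\ \frac{dw}{w}\wedge dz. \tag{3}$$
Define
$$\Pi(h,\alpha)=\int_{T_\rho}F_h^\alpha\,dx .$$
This is continuous in $(h,\alpha)$. By Cauchy's formula in $w$, it is independent of $\rho$. At $\alpha^0=(0,\dots,0,\tau)\in\Lambda$, the same formula gives
$$\frac{\Pi(h_\varepsilon,\alpha^0)}{2\pi i\,\varepsilon^m}=\int_\gamma(u_0u_r^\tau)(0,\varepsilon z)\,Q(z)^\tau dz\ \xrightarrow[\ \varepsilon\to0\ ]{}\ (u_0u_r^\tau)(0,0)\,I(\tau)\ne0 .$$
Fix $\varepsilon$ with $\Pi(h_\varepsilon,\alpha^0)\ne0$. Let $\Omega$ be an open neighbourhood of $(h_\varepsilon,\alpha^0)$ on which $\Pi$ is defined and nonzero.

For the rest of the proof, fix $(h,\alpha)\in\Omega$ and write $F=F_h$. Stokes' theorem gives
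$$\int_{T_\rho}d(F^\alpha\eta)=0 \tag{4}$$
for every smooth $(n-1)$-form $\eta$ defined near the image of $\mu\circ T_\rho$.

**Step 3: proof of (i).** Suppose that $F^\alpha=PF^{\alpha+\mathbf 1}$ with $P\in\mathcal D$. Write $P=\varphi+\sum_j\partial_{x_j}P_j$ with $\varphi\in\mathbb C[x]$ and $P_j\in\mathcal D$. Then
$$F^\alpha dx=\varphi\,F^{\alpha+\mathbf 1}dx+d(F^\alpha\eta)$$
for a regular $(n-1)$-form $\eta$ on $U$. The first term on the right is (3) multiplied by $\varphi fg_h$, which is divisible by $w$. It is therefore holomorphic in $w$, and its integral over $T_\rho$ is zero. By (4), $\Pi(h,\alpha)=0$, a contradiction.

**Step 4: proof of (ii).** Let $\mathcal L=\mathcal L_{\operatorname{Exp}(-\alpha)}$, the local system spanned by the branches of $F^{-\alpha}$. Its cohomology is computed by smooth forms with the differential $\eta\mapsto F^{-\alpha}d(F^\alpha\eta)$.

Suppose that $\operatorname{Exp}(-\alpha)\notin\mathcal S_F$. This says that $(Rj_*\mathcal L)|_D=0$, where $j:U\to\mathbb C^n$ is the inclusion. The set $K=\mu(\{0\}\times\varepsilon\gamma(S^m))$ is compact and lies in $D$. The cohomology of a compact set is the direct limit of the cohomology of its open neighbourhoods $O$ [KS, §2.6]. Hence
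$$\varinjlim_{O\supset K}H^n(O\setminus D,\mathcal L)=H^n\bigl(K,(Rj_*\mathcal L)|_K\bigr)=0 .$$
So the class of $dx$ vanishes on some $O\setminus D$. That is, $F^\alpha dx=d(F^\alpha\eta)$ there, for a smooth form $\eta$. For small $\rho$, the image of $\mu\circ T_\rho$ lies in $O\setminus D$. By (4), $\Pi(h,\alpha)=0$, again a contradiction. ∎

## 4. Proof of Theorem 1

### 4.1. Non-exceptional components

If $W$ is not exceptional, then $\nu=1$. Near a general point $x$ of $\mu(W)$, each $F_i$ is a unit times $w^{a_i}$, where $w$ is a local equation of $\mu(W)$.

Let $\alpha\in\Lambda_W$. Then $F^\alpha$ is a unit times $w^{-1}$, so it is single-valued on $U_x$. Hence $H^0(U_x,\mathcal L_{\operatorname{Exp}(\alpha)})\ne0$. Moreover, $F^{\alpha+\mathbf 1}$ is holomorphic at $x$ and $F^\alpha$ is not. An identity $b(\alpha)F^\alpha=P(\alpha)F^{\alpha+\mathbf 1}$ therefore forces $b(\alpha)=0$. This proves both inclusions.

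There are finitely many exceptional components, so we may now fix one and keep the notation of Section 3. It remains to pass from the Euclidean open set $\Omega$ to a Zariski open set.

### 4.2. The monodromy support

By (F2), the pairs $(\mathbb C^n,\{fg_h=0\})$ form a locally trivial family over a dense Zariski open set $V^\circ\subset V\setminus\{0\}$. In a trivialization over a ball, the maps $F_h$ become homotopic maps from a fixed complement to $(\mathbb C^*)^r$. They therefore define the same local systems $\mathcal L_\lambda$. Since $V^\circ$ is connected, $\mathcal S_{F_h}$ is one fixed set $\mathcal S$ for all $h\in V^\circ$.

The set $\Omega$ meets $V^\circ\times\Lambda$. By Proposition 4(ii), $\operatorname{Exp}(-\alpha)\in\mathcal S$ for all $\alpha$ in a nonempty open subset of $\Lambda$. By (F3) and the identity theorem, this holds for all $\alpha\in\Lambda$.

Both $\mathcal S$ and $\Lambda$ are stable under complex conjugation, and $\overline{\operatorname{Exp}(-\alpha)}=\operatorname{Exp}(\bar\alpha)$. Hence $\operatorname{Exp}(\Lambda)\subset\mathcal S$.

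### 4.3. The Bernstein–Sato ideal

Let $R=\mathbb C[V]$. Let $\mathbf F$ be the tuple $F_h$ with $h$ regarded as a variable, and let $\mathbf f\in R[x]$ be the product of its entries. Put
$$N=R[s,x,1/\mathbf f]\,\mathbf F^s,\qquad N_j=(R\otimes\mathcal D[s])\,\mathbf F^{s+j\mathbf 1}\subset N,\qquad M=N_0/N_1 .$$
Write $M_h$ for the fibre of $M$ at $h\in V$, and $M_{h,\alpha}$ for the fibre of $M_h$ at $s=\alpha$.

*For general $h$, the ideal $B_{F_h}$ annihilates $M_h$.* By (F1), $M$ becomes free over $R[1/\delta]$ for some $\delta\ne0$. The shift $s\mapsto s+j\mathbf 1$ gives $R$-linear isomorphisms $M\cong N_j/N_{j+1}$, and $N=\bigcup_{j\le0}N_j$. Hence $N/N_0$ also becomes free over $R[1/\delta]$. So the sequence
$$0\to M\to N/N_1\to N/N_0\to0$$
stays exact on the fibre at any $h\ne0$ with $\delta(h)\ne0$. This identifies $M_h$ with $\mathcal D[s]F_h^s/\mathcal D[s]F_h^{s+\mathbf 1}$, which $B_{F_h}$ annihilates.

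*For general $(h,\alpha)\in V\times\Lambda$, the fibre $M_{h,\alpha}$ is nonzero.* Apply (F1) to $M\otimes_{R[s]}\mathbb C[V\times\Lambda]$. This module is free over a dense Zariski open set $\Theta\subset V\times\Lambda$, so its fibres over $\Theta$ are all zero or all nonzero. Specialization gives a map
$$M_{h,\alpha}\longrightarrow \mathcal DF_h^\alpha/\mathcal DF_h^{\alpha+\mathbf 1},\qquad [\mathbf F^s]\longmapsto[F_h^\alpha].$$
By Proposition 4(i), this map is nonzero on $\Omega$. Since $\Omega$ meets $\Theta$, all fibres over $\Theta$ are nonzero.

Now let $h$ be general and let $b\in B_{F_h}$. Then $b$ acts on $M_{h,\alpha}$ both as zero and as the scalar $b(\alpha)$. So $b(\alpha)=0$ whenever $(h,\alpha)\in\Theta$. For general $h$ these $\alpha$ are dense in $\Lambda$. Hence $\Lambda\subset Z(B_{F_h})$, and Theorem 1 is proved. ∎

**Remark.** In Theorem 1, $A^2$ cannot be replaced by $A$. Take $n\ge2$ and $f=1$, and let $\bar Y$ be the blow-up of $\mathbb P^n$ at the origin. The quadrics through the origin define a very ample line bundle $A$ on $\bar Y$. A general polynomial of $A$ defines a smooth hypersurface, so its $b$-function is $s+1$. The candidate $-n$ from the exceptional divisor is then not a root.
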